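# Second Rényi entropy for massless Dirac fermions at non-Gaussian conformal junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study four wires of massless Dirac fermions joined by a conformal junction of Maldacena–Ludwig type. These junctions form a 28-parameter family which contains the two-channel Kondo fixed point. Their boundary states are not Gaussian, so the known formulas for the entanglement between wires do not apply. We show that the second Rényi entropy of any bipartition grows logarithmically with the length of the wires, with a prefactor equal to half a squared geodesic distance in the group $E_8$. We evaluate it explicitly for all these junctions and all bipartitions of the four wires. The method also solves Gaiotto's renormalisation group interface between the tricritical Ising and Ising models, whose second Rényi effective central charge is $\frac{16}{\pi^2}\arccos^2\frac{2+\sqrt2}{4}$.

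## 1 Introduction

The entanglement between critical wires measures how strongly the point where they meet couples them. For a pure state of $A\cup B$ it is quantified by the Rényi entropies

$$S_n(A)=\frac{1}{1-n}\log \mathrm{Tr}\,\rho_A^n. \tag{1.1}$$

If $A$ and $B$ are sets of wires of length $L$ and the junction is conformal, then $S_n(A)\simeq C_n\log (L/\varepsilon)$, with $\varepsilon$ an ultraviolet cutoff. A transparent contact between two copies of a conformal field theory (CFT) gives $C_n=\frac{c}{12}(1+\frac1n)$ [1]. For a partially transmitting interface, $C_n$ was obtained for free bosons [2] and free fermions [3,4], and these results were extended to one wire of a junction [5,6].

Capizzi, Murciano and Calabrese [7] solved the problem for any bipartition of $M$ Dirac wires coupled by a unitary scattering matrix $S$, and also found the negativity in a three-wire junction. For $n=2$ their result is

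$$C_2=\frac{2}{\pi^2}\sum_a\arcsin^2\sqrt{\mathcal T_a/2},\qquad \mathcal T_a\in\mathrm{Spec}(1-S_{AA}^\dagger S_{AA}). \tag{1.2}$$

Later works treated bosonic junctions [8], thermal states [9] and multipartite measures [10]. All these free-field calculations need a Gaussian boundary state. As Ref. [7] points out, boundary interactions can destroy this property, and the non-Gaussian case, including minimal models, was left open.

Beyond Gaussian states, the prefactor is known for topological interfaces [11], in holography [12] and in perturbation theory [13,14]. For $n=1$ it is bounded above by the smaller central charge [15] and below by the energy transmission [16]. The interfaces between the tricritical Ising and Ising models have been studied numerically [14,17]. To our knowledge, no exact prefactor at finite central charge is available for an interface that cannot be reduced to Gaussian and topological ones.

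Here we obtain such prefactors for $n=2$. Consider the junctions that preserve the whole $so(2M)$ current algebra of the wires, up to an automorphism $\omega$. For $M\neq4$, every $\omega$ comes from a scattering matrix in $O(2M)$. For $M=4$ there are also the triality automorphisms. They give the boundary conditions of Maldacena and Ludwig [18], which describe the two-channel Kondo fixed point and the scattering of four fermion flavours off a monopole (see [19,20] for recent work). We treat all of them. The idea is that two replicas of eight Majorana fermions fit inside the $E_8$ current algebra, where the junction and the exchange of replicas both become group elements. This is special to two replicas, and we do not determine the other Rényi entropies or the negativity.

Section 2 derives the general formula and Section 3 evaluates it. Section 4 deals with the renormalisation group (RG) interface, and Section 5 contains our conclusions. Three algebraic steps are carried out in Appendix A.

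## 2 CFT approach: two replicas and the group $E_8$

We use the regularisation of Refs. [2,3,7]. After folding and a logarithmic map, the replica partition function $\mathcal Z_n$ is the amplitude between $n$ copies of the boundary state $|\omega\rangle$, with the replicas of $A$ cyclically permuted. Equivalently, $\mathcal Z_n/\mathcal Z_1^n=\mathrm{Tr}\rho_A^n$ is computed in the state

$$|\Phi\rangle=q^{(L_0+\bar L_0)/2}|\omega\rangle,\qquad q=e^{-2\pi^2/\ell},\qquad \ell=\log\frac L\varepsilon, \tag{2.1}$$

with the fermions in the Neveu–Schwarz (NS) sector. We take this as the definition of the regularised entropy. No further approximation is made.

### 2.1 Boundary states for triality junctions

Four Dirac fermions are eight Majorana fermions $\psi^j$. Their bilinears are the level-one currents $J_m(x)$, with $x\in so(8)=\Lambda^2\mathbb R^8$. The chiral NS and Ramond Fock spaces split by fermion parity as $V_0\oplus V_v$ and $V_s\oplus V_c$. The four $V_\mu$ are the irreducible level-one modules, and their labels form the group $\mathbb Z_2\times\mathbb Z_2$.

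An automorphism $\omega$ of $so(8)$ permutes $v,s,c$. It is implemented by unitaries $\hat\omega:V_\mu\to V_{\omega(\mu)}$, which commute with $L_0$ and are unique up to phases. The junction is defined by

$$\big(J_m(x)+\bar J_{-m}(\omega x)\big)|\omega\rangle=0. \tag{2.2}$$

If $\omega(v)=v$, then $\omega=\mathrm{Ad}\,S$ with $S\in O(8)$, which is the Gaussian case. From now on $\omega(v)\ne v$, and we speak of a *triality junction*. We name the spinors so that $\omega(s)=v$.

By Schur's lemma, the only solution of (2.2) in the NS sector is the twisted Ishibashi state of $V_0$. Viewed as a matrix between the two chiralities, $|\Phi\rangle$ is therefore $\hat\omega\,q^{L_0}$ restricted to $V_0$. In particular $\langle\psi^j\bar\psi^k\rangle=0$: the one-particle scattering matrix vanishes.

Let $A$ contain $p$ Majorana fermions, so that $p=2M_A$ for $M_A$ Dirac wires. We also write $A$ for the corresponding subspace of $\mathbb R^8$, and $\Pi_A$ for its projector. Grouping the two chiralities of $A$ produces the sign $(-1)^{F_B\bar F_A}$, where $F$ counts fermions. On $V_0$ this equals $(-1)^{F_A\bar F_A}$, which acts within $A$ and does not affect the entropy. Hence

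$$\mathcal Z_1=\mathrm{Tr}_{V_0}\,q^{2L_0},\qquad 
\mathcal Z_2=\mathrm{Tr}_{V_0\otimes V_0}\!\left[(\hat\omega\otimes\hat\omega)^{-1}P_0\mathsf W P_0\,(\hat\omega\otimes\hat\omega)\,P_0\mathsf W P_0\;q^{2L_0}\right]. \tag{2.3}$$

Here $\mathsf W$ swaps the chiral Fock spaces of $A$ in the two replicas, and $P_\mu$ projects on $V_\mu\otimes V_\mu$. In two-replica traces, $L_0$ is the total one.

### 2.2 The replica swap as a rotation

Let $\psi'$ be the fermions of the second replica, anticommuting with $\psi$. We introduce the $so(16)$ generator

$$X=\frac\pi2\sum_{j\in A}\sum_k\psi^j_{-k}\psi'^j_k=\frac\pi4\sum_m\gamma_m\gamma'_m, \tag{2.4}$$

which rotates $p$ orthogonal planes by $\pi/2$. The $\gamma_m$ are the Hermitian Clifford generators, $\gamma_m^2=1$, built from the modes of $A$. The definition holds in both the NS and the Ramond sector.

On states of bounded energy only a finite number $N$ of the $\gamma_m$ contribute, and

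$$e^X=\prod_m\frac{1+\gamma_m\gamma_m'}{\sqrt2}=2^{-N/2}\sum_I\gamma_I\,(\gamma_I')^\dagger ,$$

where $\gamma_I$ runs over the ordered monomials. The odd monomials change the parity of each replica, so that

$$P_\mu e^XP_\mu=2^{-N/2}\sum_{|I|\ \mathrm{even}}\gamma_I\otimes\gamma_I^\dagger . \tag{2.5}$$

In the NS sector the $\gamma_I$ form an orthogonal basis of matrices of size $2^{N/2}$. Therefore $\mathsf W=2^{-N/2}\sum_I\gamma_I\otimes\gamma_I^\dagger$, and

$$P_0\mathsf WP_0=P_0e^XP_0 . \tag{2.6}$$

This is the two-replica form of the familiar representation of the replica twist by a flux [21].

### 2.3 Rényi entropy for a generic bipartition

The map $\omega\oplus\omega$ does not extend to $so(16)$, which is why the Gaussian method fails. It does extend to

$$\mathfrak e_8=so(8)\oplus so(8)\oplus(8_v\otimes8_v)\oplus(8_s\otimes8_s)\oplus(8_c\otimes8_c). \tag{2.7}$$

The first three terms are $so(16)$, and the last two are its spinor $128$. We use the classical fact [22] that $\mathcal H=\bigoplus_\mu V_\mu\otimes V_\mu$ is the level-one vacuum module of $\mathfrak e_8$. The compact group $E_8$ acts unitarily on $\mathcal H$ and commutes with $L_0$.

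In Appendix A.1 we construct $\Omega\in E_8$ which acts on $so(8)\oplus so(8)$ as $\omega\oplus\omega$. By Schur's lemma, $\Omega$ equals $\hat\omega\otimes\hat\omega$ on each $V_\mu\otimes V_\mu$, up to a phase. We define

$$Y=\Omega^{-1}X\Omega,\qquad g=e^Ye^X\in E_8,\qquad Z^{(\mu)}=\mathrm{Tr}_{\mathcal H}\big[P_\mu\, g\,q^{2L_0}\big]. \tag{2.8}$$

In terms of (2.7), $X=\frac\pi2\Pi_A\in8_v\otimes8_v$, and $Y=\pm\frac\pi2\Pi_{A'}\in8_s\otimes8_s$ for a $p$-plane $A'\subset 8_s$. Thus $e^X$ mixes the sector $\mu$ only with $\mu+v$, while $e^Y$ mixes it only with $\mu+s$. It follows that

$$P_\mu gP_\mu=P_\mu e^YP_\mu e^XP_\mu ,$$

and comparison with (2.3) and (2.6) gives $\mathcal Z_2=Z^{(0)}$.

We now remove the projector $P_0$ by means of two positivity properties.

*The characters of $E_8$ are positive.* Any $u\in E_8$ is conjugate to a torus element $e^{2\pi i\,x\cdot H}$ with $x\in\mathbb R^8$. Let $\Gamma$ be the self-dual root lattice, with roots of squared length 2. The level-one character formula and Poisson summation give

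$$\chi(u)\equiv\mathrm{Tr}_{\mathcal H}\,u\,q^{2L_0}
=\frac{\sum_{\lambda\in\Gamma}q^{|\lambda|^2}e^{2\pi i\lambda\cdot x}}{\prod_{m\ge1}(1-q^{2m})^8}
=\Big(\frac{\ell}{2\pi}\Big)^4\,\frac{\sum_{\lambda\in\Gamma}e^{-\ell|x-\lambda|^2/2}}{\prod_{m\ge1}(1-q^{2m})^8}>0. \tag{2.9}$$

The projector is $P_0=\frac14\sum_z z$, where $z$ runs over the centre of the first $\mathrm{Spin}(8)\subset E_8$. Hence

$$\mathcal Z_2=\frac14\sum_z\chi(zg)\ \ge\ \frac14\chi(g). \tag{2.10}$$

*Each $Z^{(\mu)}$ is non-negative.* This is a form of reflection positivity. We write

$$Z^{(\mu)}=\mathrm{Tr}\big[P_\mu e^YP_\mu\, q^{L_0}\,P_\mu e^XP_\mu\, q^{L_0}\big]$$

and replace $q^{L_0}$ by $Q\otimes Q$, where $Q$ is the single-replica $q^{L_0}$ truncated at a finite level. We then apply (2.5) in the sectors $\mu$ and $\omega(\mu)$, and set $O_J=\hat\omega^{-1}\gamma_J\hat\omega$. The trace becomes a positive multiple of

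$$\sum_{I,J}\mathrm{Tr}(O_JQ\gamma_IQ)\,\mathrm{Tr}(O_J^\dagger Q\gamma_I^\dagger Q)=\sum_{I,J}\big|\mathrm{Tr}(O_JQ\gamma_IQ)\big|^2\ge0 . \tag{2.11}$$

The truncation can be removed because $q^{L_0}$ is trace class. Since $\sum_\mu Z^{(\mu)}=\chi(g)$, we get $\mathcal Z_2\le\chi(g)$.

In the same way, $\mathcal Z_1^2=\mathrm{Tr}\,P_0q^{2L_0}$ lies between $\chi(1)/4$ and $\chi(1)$. For every $L/\varepsilon>1$ we thus have

$$\frac14\,\frac{\chi(g)}{\chi(1)}\ \le\ \mathrm{Tr}\rho_A^2\ \le\ 4\,\frac{\chi(g)}{\chi(1)} . \tag{2.12}$$

For large $\ell$, the last sum in (2.9) is governed by the lattice points closest to $x$. Taking $x$ to represent $g$, we arrive at our general result

$$\boxed{\,S_2(A)=C_2\log\frac L\varepsilon+O(1),\qquad C_2=\tfrac12\,d(g)^2,\qquad d(g)=\min_{\lambda\in\Gamma}|x-\lambda| .\,} \tag{2.13}$$

The remainder is bounded uniformly in $\omega$.

We give $\mathfrak e_8$ the invariant norm for which $|2\pi i\,x\cdot H|=|x|$. A rotation by $\phi$ of one plane of $\mathbb R^{16}$ is then generated by an element of norm $\phi/2\pi$. The number $d(g)$ is the norm of the shortest logarithm of $g$, that is, its geodesic distance from the identity.

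## 3 CFT approach: explicit prefactors

Since $S_2(A)=S_2(B)$, we may take $p\le4$. The generators $X$ and $Y$ are orthogonal, and $|X|^2=|Y|^2=p/16$.

Suppose that $X$ and $Y$ lie in a semisimple subalgebra $\mathfrak h\subset\mathfrak e_8$, and consider the simply connected group of $\mathfrak h$. The exponential map of a compact group does not increase distances, because its differential $(1-e^{-\mathrm{ad}Z})/\mathrm{ad}Z$ has norm at most one. Applying this to $-Y$ and $X$, the shortest logarithm $Z\in\mathfrak h$ of $e^Ye^X$ satisfies

$$|Z|^2\le|X+Y|^2=\frac p8\le\frac12 . \tag{3.1}$$

A vector of squared length at most $1/2$ has the origin as a closest point of $\Gamma$. Therefore $d(g)=|Z|$, and *the distance can be computed inside $\mathfrak h$*.

### 3.1 One Majorana fermion

For $p=1$, $X$ has eigenvalues $\pm i\pi/4$ on the $128$, which contains both $Y$ and $\Omega X\Omega^{-1}$. Consequently

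$$[X,[X,Y]]=-(\pi/4)^2\,Y,\qquad [Y,[Y,X]]=-(\pi/4)^2\,X .$$

So $X$ and $Y$ generate an $su(2)$, in which $X=i\frac\pi8\sigma_3$ and $Y=i\frac\pi8\sigma_1$. The product $e^Ye^X$ has eigenvalues $e^{\pm i\phi}$ with $\cos\phi=\cos^2\frac\pi8$. The normalisation $|X|=1/4$ gives $d(g)=2\phi/\pi$, and

$$C_2=\frac2{\pi^2}\arccos^2\frac{2+\sqrt2}{4}. \tag{3.2}$$

### 3.2 One wire

For $p=2$, let $j\in so(8)$ generate the charge of the wire $A$, and let $j'=\omega^{-1}j$. The parameter that matters is

$$r=\frac{\langle j,j'\rangle}{\langle j,j\rangle}, \tag{3.3}$$

the mean charge reflected into $A$ per unit charge incident from $A$.

The element $j'$ rotates the plane $A'\subset8_s$. It therefore has eigenvalues $\pm i/2$ on $8_v$, so $2j'$ is a complex structure on $\mathbb R^8$. We choose a four-dimensional subspace $E\supset A$ invariant under $j'$, and split $so(E)=\mathfrak a\oplus\mathfrak b$ and $so(E^\perp)=\mathfrak c\oplus\mathfrak d$ into $su(2)$ factors. An orthogonal complex structure on $\mathbb R^4$ lies in a single factor. With suitable labels and axes we thus have

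$$j=\tfrac i2(\sigma_3^{\mathfrak a}+\sigma_3^{\mathfrak b}),\qquad j'=\tfrac i2(\mathbf n\cdot\boldsymbol\sigma^{\mathfrak a}+\sigma_3^{\mathfrak c}),\qquad |\mathbf n|=1,\qquad r=\frac{n_3}2 . \tag{3.4}$$

In particular $|r|\le1/2$. The representations decompose as $8_v=(2_{\mathfrak a},2_{\mathfrak b})\oplus(2_{\mathfrak c},2_{\mathfrak d})$ and $8_s=(2_{\mathfrak a},2_{\mathfrak c})\oplus(2_{\mathfrak b},2_{\mathfrak d})$. The projectors $\Pi_A=-j^2$ and $\Pi_{A'}=-j'^2$ are supported on the first summands, where

$$\Pi_A=\tfrac12(1+\sigma_3\otimes\sigma_3),\qquad \Pi_{A'}=\tfrac12(1+\mathbf n\cdot\boldsymbol\sigma\otimes\sigma_3). \tag{3.5}$$

Both $X$ and $Y$ commute with the two replicas of $\mathfrak d$, whose centraliser in $\mathfrak e_8$ is the root subalgebra $so(12)$. Its vector representation is the sum of three copies of $\mathbb R^4$, namely $2_{\mathfrak a}\otimes2'_{\mathfrak a}$, $2_{\mathfrak b}\otimes2'_{\mathfrak b}$ and $2_{\mathfrak c}\otimes2'_{\mathfrak c}$. Each has the orthonormal basis $(1,i\sigma_1,i\sigma_2,i\sigma_3)/\sqrt2$. We call these three bases $\xi_k$, $\eta_k$ and $\zeta_k$, with $k=0,\dots,3$.

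By Schur's lemma, regrouping the tensor factors identifies (3.5) with bivectors of $\mathbb R^{12}$. The norm fixes the identification up to signs, which can be absorbed in $\eta$ and $\zeta$. We obtain

$$X=\tfrac\pi2(\xi_0\wedge\eta_0-\xi_3\wedge\eta_3),\qquad Y=\tfrac\pi2(\xi_0\wedge\zeta_0-\xi_{\mathbf n}\wedge\zeta_3), \tag{3.6}$$

with $\xi_{\mathbf n}=\sum_kn_k\xi_k$.

The first terms generate quarter turns about two orthogonal axes of $\mathbb R^3$. Their product is a rotation by $2\pi/3$.

The second terms act in an orthogonal $\mathbb R^4$. They are unit simple bivectors $\beta,\beta'$ with $\beta\cdot\beta'=0$ and $|\beta\cdot *\beta'|=\tau$, where $\tau=\sqrt{1-4r^2}$. In the two factors of $\mathrm{Spin}(4)$ they generate quarter turns about axes with scalar products $\pm\tau$. The product has doublet phases $\phi_\pm$ with $\cos\phi_\pm=(1\pm\tau)/2$, and its rotation angles are $\phi_-\pm\phi_+$.

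By (3.1), $|Z|\le1/2$, so no rotation angle of $Z$ exceeds $\pi$. The three angles just found are therefore those of $Z$, and

$$\boxed{\,C_2=\frac1{18}+\frac1{4\pi^2}\left[\arccos^2\frac{1+\sqrt{1-4r^2}}2+\arccos^2\frac{1-\sqrt{1-4r^2}}2\right].} \tag{3.7}$$

The prefactor increases from $1/9$ at $|r|=1/2$ to $17/144$ at $r=0$. It never reaches the value $1/8$ that Eq. (1.2) would assign to $S_{AA}=0$.

It is instructive to compare this with energy transport, for any $p$. Let $T_A$ be the stress tensor of $A$ and $T$ the total one. The difference $T_A-\frac p8T$ transforms as a traceless symmetric tensor of $8_v$. Its image under $\hat\omega$ lies in an inequivalent representation, and so is orthogonal to it. The reflected fraction of energy is then

$$\frac{\langle T_A,\hat\omega T_A\rangle}{\langle T_A,T_A\rangle}=\frac p8 \tag{3.8}$$

for every triality junction. The entropy (3.7) thus varies continuously along a family on which the energy transmission and the one-particle amplitudes are constant.

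### 3.3 Two wires

For $p=4$ we choose oriented orthonormal bases $e_1,\dots,e_4$ of $A$ and $f_1,\dots,f_4$ of $B$. We write $so(A)=\mathfrak a\oplus\mathfrak b$ and $so(B)=\mathfrak c\oplus\mathfrak d$, with $\mathfrak a$ and $\mathfrak c$ self-dual. Let $\omega_0$ be a triality automorphism that exchanges $\mathfrak b$ with $\mathfrak c$ and fixes $\mathfrak a$ and $\mathfrak d$. This is the two-channel Kondo fixed point [18]: $A$ and $B$ are the channels, and $\mathfrak b$ and $\mathfrak c$ are their spins.

Every triality automorphism has the form $\mathrm{Ad}O_1\circ\omega_0\circ\mathrm{Ad}O_2$ with $O_i\in O(8)$. Orthogonal transformations within $A$ or within $B$, in either chirality, leave the entropy unchanged. Using reflections in $A$ we can take $O_i\in SO(8)$, and then $\omega=\omega_0\circ\mathrm{Ad}S$ with $S\in SO(8)$. Since $\omega_0$ preserves $so(A)\oplus so(B)$, the cosine–sine decomposition reduces $S$ to

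$$Se_i=\cos\theta_i\,e_i+\sin\theta_i\,f_i,\qquad Sf_i=\cos\theta_i\,f_i-\sin\theta_i\,e_i . \tag{3.9}$$

The entropy therefore depends only on four angles.

Let $K$ be the operator on $so(8)$ equal to $+1$ on $so(A)$, to $-1$ on $so(B)$, and to $0$ on their orthogonal complement. Let $K'=\omega^{-1}K\omega$. In Appendix A.2 we take $\mathfrak h=su(2)\oplus\mathfrak e_7$ and show that

$$C_2=\frac1{16}+\frac1{96\pi^2}\sum_{k=1}^{56}\phi_k^2, \tag{3.10}$$

where $\phi_k\in[-\pi,\pi]$ are the eigenphases of

$$U=\exp\Big(\frac{i\pi}2K'\otimes\sigma_1\Big)\exp\Big(\frac{i\pi}2K\otimes\sigma_3\Big). \tag{3.11}$$

The spectrum of $U$ is found in Appendix A.3. To each of the three splittings $(ij|kl)$ of $\{1,2,3,4\}$ into pairs we associate

$$(y_1,y_2,y_3,y_4)=\big(\cos(\theta_i-\theta_j),\ \cos(\theta_i+\theta_j),\ \cos(\theta_k+\theta_l),\ \cos(\theta_k-\theta_l)\big) \tag{3.12}$$

and the quartic polynomial

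$$\begin{aligned}D(u)={}&u^4-\Sigma_1u^2w+(y_1^2+y_3^2)(y_2^2+y_4^2)\,uw+(y_1^2y_3^2+y_2^2y_4^2)\,w^2\\&-\Sigma_3w+\Sigma_4+2y_1y_2y_3y_4(1-w)^2 .\end{aligned} \tag{3.13}$$

Here $w=(1+u)/2$, and the $\Sigma_m$ are the elementary symmetric polynomials of $y_1^2,\dots,y_4^2$. In terms of the twelve roots $u_m$ of the three quartics,

$$\boxed{\,C_2=\frac1{16}+\frac1{24\pi^2}\sum_{m=1}^{12}\arccos^2u_m .\,} \tag{3.14}$$

The result simplifies when $S$ conserves the charge, which is generated by $e_1\wedge e_2+e_3\wedge e_4+f_1\wedge f_2-f_3\wedge f_4$. The junction is then a Kondo fixed point preceded by a beam splitter. We have $\theta=(\alpha_1,\alpha_1,\alpha_2,-\alpha_2)$, where $\mathcal T_a=\sin^2\alpha_a$ are the transmission eigenvalues of $S$. Two of the quartics equal the square of

$$u^2-(1-\mathcal T_1-\mathcal T_2+2\mathcal T_1\mathcal T_2)(1+u)+(1-\mathcal T_1-\mathcal T_2)^2 . \tag{3.15}$$

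We call the roots of this quadratic $u_\pm=\cos\varphi_\pm$. Direct expansion shows that the third quartic has roots $1$, $1$ and $\cos(\varphi_+\pm\varphi_-)$. Since $u_++u_-\ge0$, we have $\varphi_++\varphi_-\le\pi$, and so

$$C_2=\frac1{16}+\frac{\arccos^2u_++\arccos^2u_-}{4\pi^2}. \tag{3.16}$$

For a spin-independent beam splitter, $\mathcal T_1=\mathcal T_2=\mathcal T$, this becomes

$$C_2=\frac1{16}+\frac1{4\pi^2}\arccos^2\big(-2\mathcal T(1-\mathcal T)\big). \tag{3.17}$$

### 3.4 Consistency checks

For special parameters, $\omega$ acts as an orthogonal matrix on the four charge currents of the wires. The junction is then Gaussian after bosonisation, and the free-boson result applies [2,4,8]:

$$C_2=\sum_a\frac{\vartheta_a(\pi-\vartheta_a)}{2\pi^2}, \tag{3.18}$$

where $\cos\vartheta_a$ are the singular values of the $AA$ block of that matrix. This gives three tests that do not involve $E_8$.

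- For one wire at the Kondo point, $r=1/2$ and $\vartheta=\pi/3$. Both (3.18) and (3.7) give $1/9$.
- For two wires with $\mathcal T_1=\mathcal T_2=0$, the charge is reflected and the spin is transmitted, so $\vartheta_a=0,\pi/2$. The roots of (3.15) are $1$ and $0$. Both (3.18) and (3.16) give $1/8$.
- For $\mathcal T_1=0$ and $\mathcal T_2=1$, both singular values are $1/\sqrt2$, and $u_\pm=0$. Both formulas give $3/16$.

## 4 The RG interface between the tricritical Ising and Ising models

Gaiotto [23] proposed an explicit boundary state for the interface generated by the flow between consecutive minimal models. We now show that, for the tricritical Ising and Ising models, this state has the prefactor (3.2).

### 4.1 Boundary state

Let $A$ be one Majorana fermion, and choose $G_2\subset so(B)=so(7)$. The coset $so(7)_1/(G_2)_1$ is the tricritical Ising model [24]. We denote by $(h,h')$ a product of Ising and tricritical Ising modules, and by $\mathcal G_1,\mathcal G_7$ the two modules of $(G_2)_1$. The standard branching rules are

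$$\begin{aligned}
V_0&=\big[(0,0)\oplus(\tfrac12,\tfrac32)\big]\otimes \mathcal G_1\ \oplus\ \big[(0,\tfrac35)\oplus(\tfrac12,\tfrac1{10})\big]\otimes \mathcal G_7,\\
V_v&=\big[(\tfrac12,0)\oplus(0,\tfrac32)\big]\otimes \mathcal G_1\ \oplus\ \big[(\tfrac12,\tfrac35)\oplus(0,\tfrac1{10})\big]\otimes \mathcal G_7,\\
V_{s,c}&=(\tfrac1{16},\tfrac7{16})_{s,c}\otimes \mathcal G_1\ \oplus\ (\tfrac1{16},\tfrac3{80})_{s,c}\otimes \mathcal G_7 .
\end{aligned} \tag{4.1}$$

The eight spaces multiplying $\mathcal G_1$ and $\mathcal G_7$ are the irreducible modules of the simple current extension $\mathcal B=(0,0)\oplus(\frac12,\frac32)$.

The same algebra is the coset $su(2)_1^3/su(2)_3$. Gaiotto's state is built from its Ishibashi states twisted by the exchange $\varsigma$ of the last two $su(2)_1$ factors. A topological interface then keeps the blocks in which the two chiralities carry the same Virasoro representations. The regularised state is

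$$\Psi=\sum_b\kappa_b\Psi_b,\qquad \Psi_b=\mathsf P_b\,\hat\varsigma\,q^{L_0}\,\mathsf P_b . \tag{4.2}$$

Here $b$ runs over the six pairs $(h,h')$ that occur in the first and last lines of (4.1), $\mathsf P_b$ is the corresponding projector, and $\hat\varsigma$ implements $\varsigma$ on the $\varsigma$-invariant modules. The constants $\kappa_b$ are given in [23]. We only need that they are non-zero and independent of $q$.

We claim that $\varsigma$ is the restriction of a triality. The weight-two subspace of $\mathcal B$ is three-dimensional and generates $\mathcal B$. It is spanned by the Ising stress tensors $t_{12}=T_A$, $t_{13}$ and $t_{23}$ of the three pairs of $su(2)_1$ factors. By symmetry their sum is proportional to the stress tensor $T_{\mathcal B}$, and the central charges fix the coefficient to be $\frac{3/2}{6/5}=\frac54$. Their normalised mutual overlaps are therefore $1/8$.

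The automorphisms of $so(8)$ that fix $G_2$ form a permutation group of three objects, which acts on $\mathcal B$. By (3.8), the two other images of $T_A$ under this group also have overlap $1/8$ with $T_A$. In three dimensions, at most two vectors have a prescribed norm and prescribed overlaps with $T_A$ and $T_{\mathcal B}$. The two images are thus $t_{13}$ and $t_{23}$.

Hence $\varsigma$ is the restriction of an $\omega$ that fixes $G_2$ and exchanges $v$ with a spinor, which we call $s$. The $\varsigma$-invariant modules are those in $V_0$ and $V_c$, and on them $\hat\omega=\hat\varsigma\otimes1$ up to phases.

### 4.2 Rényi entropy

For a bipartite vector, let $\|\cdot\|_m$ be the $\ell^m$ norm of its Schmidt coefficients, so that $\mathrm{Tr}\rho_A^2=\|\Psi\|_4^4/\|\Psi\|_2^4$. These norms obey the triangle inequality, and they do not increase under projections acting on $A$ or on $B$. Thus

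$$\|\Psi\|_m\asymp\max_b\|\Psi_b\|_m , \tag{4.3}$$

where $\asymp$ means that the ratio stays between positive constants as $q\to1$.

Let $\Phi_\mu$ be the vector $\hat\omega q^{L_0}$ on $V_\mu$, for $\mu=0,c$. We assign the Ising factor to $A$ and everything else to $B$. Section 2 gives $\|\Phi_0\|_4^4=Z^{(0)}$. In $V_c$ the number $N$ in (2.5) is odd, because of the zero mode. The even monomials then form an orthogonal basis of matrices of size $2^{(N-1)/2}$ acting on the Ising factor. The swap is therefore $\sqrt2\,P_ce^XP_c$, and $\|\Phi_c\|_4^4=2Z^{(c)}$.

Each $Z^{(\mu)}$ has the form $\frac14\sum_z\pm\chi(zg)$, with a plus sign for $z=1$. The other three $z$ are represented by unit vectors $x$ with $2x\in\Gamma$, so they have $d(z)=1$. Since $d(g)^2\le1/8$, the triangle inequality gives $d(zg)\ge1-d(g)>d(g)$. The term $z=1$ dominates, and the same is true with $g$ replaced by $1$. Hence

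$$\|\Phi_\mu\|_4^4\asymp\chi(g),\qquad\|\Phi_\mu\|_2^4\asymp\chi(1),\qquad\mu=0,c. \tag{4.4}$$

We now tensor each $\Psi_b$ with the regularised Ishibashi state of $\mathcal G_1$ or $\mathcal G_7$, according to (4.1). These states belong to $B$, and the ratio of their norms has a finite non-zero limit. All norms are therefore multiplied by a common factor, up to constants, and this factor cancels in the purity.

Each resulting vector is a local projection of $\Phi_0$ or $\Phi_c$, which bounds the maximum in (4.3) from above. Up to phases, $\Phi_c$ is the sum of two of them, which bounds it from below. We conclude that $\mathrm{Tr}\rho_A^2\asymp\chi(g)/\chi(1)$, and (3.2) gives

$$\boxed{\,S_2=\frac{c^{(2)}_{\rm eff}}8\log\frac L\varepsilon+O(1),\qquad c^{(2)}_{\rm eff}=\frac{16}{\pi^2}\arccos^2\frac{2+\sqrt2}4\simeq0.4869 .\,} \tag{4.5}$$

In this normalisation a transparent interface has $c^{(2)}_{\rm eff}=c$. The value (4.5) is close to the Ising central charge $1/2$, but strictly below it. The lattice estimates of Refs. [14,17] are also near $1/2$. They refer to $n=1$, so they do not test (4.5) directly.

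## 5 Conclusions

We have computed the logarithmic growth of the second Rényi entropy for all the non-Gaussian gluings of the $so(2M)$ current algebra of Dirac wires, namely the triality junctions. The prefactor is given by the distance formula (2.13), which takes the place of the transmission eigenvalues of Ref. [7]. Its explicit forms are (3.7) for one wire and (3.14) for two wires. Together they also determine the second Rényi mutual information between any two sets of wires. The case of one Majorana fermion gives the exact result (4.5) for a partially transmitting interface between two different minimal models.

The main open problem is $n\ne2$, and with it the von Neumann entropy and the negativity. With three or more replicas, a vector bilinear and a spinor bilinear can share exactly one replica. They then have a mutual square-root branch cut and do not belong to a common current algebra, so the present argument stops. It would also be interesting to treat the other rational interfaces between the tricritical Ising and Ising models [25]. Finally, our predictions could be tested in the spin chains of Refs. [14,17] and in lattice realisations of the Maldacena–Ludwig boundary [20].

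## A Useful identities

### A.1 Lifting triality to $E_8$

This is a standard consequence of the triality construction of $E_8$ [22,26]. Inner automorphisms of $so(8)$ clearly lift, so we may assume that $\omega$ preserves a Cartan subalgebra. By (2.7), $\Gamma$ consists of the pairs of $so(8)$ weights that belong to the same class $\mu$. It is therefore preserved by $\omega\oplus\omega$.

Any automorphism of the root system lifts to $\mathfrak e_8$, and every automorphism of $\mathfrak e_8$ is inner. The lift preserves $so(8)\oplus so(8)$ and agrees with $\omega\oplus\omega$ on the Cartan subalgebra. On $so(8)\oplus so(8)$ the two maps thus differ by a torus element, which we absorb in the definition of $\Omega$.

### A.2 Reduction to $E_7$

The centraliser of the diagonal $so(8)$ in (2.7) is three-dimensional, with one singlet in each $8_\mu\otimes8_\mu$. Let us identify $\mathbb R^{16}=\mathbb C^8$, so that a symmetric $m\in8_v\otimes8_v$ acts as $im$. Under $su(8)$, the $128$ is either $\Lambda^{\rm even}\mathbb C^8$ or $\Lambda^{\rm odd}\mathbb C^8$, and only the former contains $so(8)$ singlets. The centraliser is therefore the $su(2)$ of the root $\alpha=(\frac12,\dots,\frac12)$.

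The commutant of this $su(2)$ is $\mathfrak e_7\supset su(8)$, whose representation $56$ is $\Lambda^2\mathbb C^8\oplus\overline{\Lambda^2\mathbb C^8}$ [26]. We write it as $so(8)_{\mathbb C}\otimes\mathbb C^2$. The diagonal $so(8)$ acts as $\mathrm{ad}\otimes1$. A traceless symmetric $m$ acts as $i\Lambda(m)\otimes\sigma_3$, where $\Lambda(m)(a\wedge b)=ma\wedge b+a\wedge mb$.

For $p=4$ we split $X=X_2+X_7$, with $X_2=\frac\pi4\mathbb 1$ and $X_7=\frac\pi2(\Pi_A-\frac12)$. The generator $X_2$ corresponds to $x=\alpha/4$, so it is $i\frac\pi2\sigma_3$ on the doublet and $|X_2|^2=1/8$. The generator $X_7$ is $i\frac\pi2K\otimes\sigma_3$ on the $56$.

The element $\Omega$ normalises the diagonal $so(8)$, and hence also $su(2)$ and $\mathfrak e_7$. So $Y=Y_2+Y_7$ splits in the same way. The generator $Y_2\in 8_s\otimes 8_s$ is orthogonal to $X_2$ and has the same norm. Thus $e^{Y_2}e^{X_2}$ again has eigenvalues $\pm i$, and it contributes $1/16$ to $C_2$.

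All automorphisms of $\mathfrak e_7$ are inner, so $\mathrm{Ad}\,\Omega$ is implemented by a unitary on the $56$. By Schur's lemma this unitary is $\omega\otimes R$ with $R\in U(2)$. Therefore $Y_7=i\frac\pi2K'\otimes\mathbf n\cdot\boldsymbol\sigma$ for some unit vector $\mathbf n$.

To fix $\mathbf n$, consider the automorphism equal to $+1$ on $so(16)$ and to $-1$ on the $128$. It fixes $su(8)$, so it is implemented on the $56$ by a diagonal matrix on $\mathbb C^2$. It also reverses $Y_7$, which forces $n_3=0$. A diagonal change of basis gives $\mathbf n\cdot\boldsymbol\sigma=\sigma_1$, and then $e^{Y_7}e^{X_7}=U$.

It remains to fix the branch of the logarithm. Let $x(t)$ be the point of the fundamental alcove of $E_7$ that represents $e^{tY_7}e^{tX_7}$. It is continuous in $t$ and gives a shortest logarithm. For $0\le t<1$, both $e^{tX_7}$ and $e^{-tY_7}$ have positive definite Hermitian parts on the $56$. Their sum is invertible, so $-1$ is not an eigenvalue of $e^{tY_7}e^{tX_7}$.

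By continuity, $|\nu\cdot x(1)|\le1/2$ for every weight $\nu$ of the $56$. The numbers $2\pi\,\nu\cdot x(1)$ are thus the phases $\phi_k$. The weights have squared length $3/2$, so that

$$\sum_\nu(\nu\cdot x)^2=\frac{56}{7}\cdot\frac32\,|x|^2=12|x|^2 . \tag{A.1}$$

This proves (3.10).

### A.3 The characteristic polynomial

We have $K'=(\mathrm{Ad}S)^{-1}K_0\,\mathrm{Ad}S$, where $K_0=\omega_0^{-1}K\omega_0$ is the Hodge star on $so(A)$ and on $so(B)$, and vanishes on their complement. Both $K$ and $K'$ annihilate the four bivectors $e_i\wedge f_i$. These account for eight vanishing phases.

The rest of $so(8)$ is the sum of three invariant eight-dimensional spaces, one for each splitting $(ij|kl)$, which we order as an even permutation. Each space is spanned by

$$\beta^\pm_{ij}=\frac{e_i\wedge e_j\pm f_i\wedge f_j}{\sqrt2},\qquad e_i\wedge f_j,\qquad e_j\wedge f_i,$$

and by the same bivectors with $ij\to kl$. On the four $\beta$'s, $K$ flips the sign label and $K_0$ exchanges $ij$ with $kl$.

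Let $\iota$ be the isometric embedding of $\mathbb C^4\otimes\mathbb C^2$ defined by $(\beta^+_{ij},\beta^-_{ij},\beta^-_{kl},\beta^+_{kl})$, and let $\iota'=(\mathrm{Ad}S)^{-1}\iota$. Eq. (3.9) gives

$$\iota^\dagger\iota'=\Delta\equiv\mathrm{diag}(y_1,y_2,y_3,y_4)\otimes1 .$$

On $\mathbb C^4\otimes\mathbb C^2$ we set $I=iK\otimes\sigma_3$ and $J=iK_0\otimes\sigma_1$, so that $I^2=J^2=-1$. In the sixteen-dimensional block,

$$e^{X_7}=1+\iota(I-1)\iota^\dagger,\qquad e^{Y_7}=1+\iota'(J-1)\iota'^\dagger .$$

Sylvester's determinant identity now gives

$$\det(\lambda-U)=\det(\lambda e^{-Y_7}-e^{X_7})=\det\begin{pmatrix}\lambda-I&(1-I)\Delta\\ \lambda(J^{-1}-1)\Delta&\lambda J^{-1}-1\end{pmatrix}. \tag{A.2}$$

We put $\lambda=e^{i\phi}$ and factor $1-I$ and $J^{-1}-1$ out of the two block rows. Up to a non-zero constant, (A.2) becomes

$$\lambda^8\det\begin{pmatrix}\cos\frac\phi2+i\sin\frac\phi2\,I&\Delta\\ \Delta&\cos\frac\phi2+i\sin\frac\phi2\,J\end{pmatrix}. \tag{A.3}$$

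The off-diagonal entries of this matrix form the weighted adjacency matrix of two disjoint octagons. Around each octagon, the weights $y_1,y_2,y_3,y_4$ alternate with four weights $\pm\sin\frac\phi2$, whose product is $-\sin^4\frac\phi2$.

We expand the determinant of one octagon into matchings and full cycles, with $u=\cos\phi$ and $w=\cos^2\frac\phi2$. Each selected edge $y_m$ contributes $-y_m^2$. Each edge of the other kind then contributes $u$, $\cos\frac\phi2$ or $1$, according to whether none, one or both of its ends are already covered. The two full cycles contribute $2y_1y_2y_3y_4(1-w)^2$. The sum is the polynomial $D(u)$ of Eq. (3.13).

Hence (A.3) equals $\lambda^8D(\cos\phi)^2$. Every root $u_m$ gives the phases $\pm\arccos u_m$ twice, and inserting them in (3.10) proves (3.14).
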